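\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Law}{Law}

\title{The exact rate of universality for random matrices over finite local rings}
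\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $n\times(n+u)$ matrix whose entries are i.i.d.\ with a fixed non-uniform law on a finite local ring. We show that, whenever its cokernel is universal, the total variation distance to the Haar model is asymptotic to $c\,n^\tau\theta^n$, with $c>0$ and with explicit $\theta<1$ and $\tau\in\{0,1,2\}$. Recording the determinant as well leaves this asymptotic unchanged. The column span has its own rate, which we find up to a constant factor. The proof replaces two columns at a time.
\end{abstract}

\tableofcontents

\section{Overview}

The cokernel of a large matrix with i.i.d.\ entries in a finite ring usually has nearly the same law as the cokernel of a Haar random matrix. For a general finite local ring, Lvov \cite{L1} proved that the two laws are exponentially close, and did the same for the determinant and the column span.

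This paper finds the true size of the error. For the cokernel, with or without the determinant, we obtain an asymptotic formula. For the span we obtain matching upper and lower bounds. The results cover every entry distribution for which universality holds.

The error for the cokernel has three sources: a row or column that vanishes modulo an ideal, two proportional rows or columns, and an additive subgroup that barely grows when it is multiplied by the entries. For example, if $\M$ is an $n\times n$ matrix of independent uniform signs and $p$ is a fixed odd prime, then
\begin{equation}\label{eq:signs}
\PP(p\nmid\det\M)=\Big(1-(2+o(1))\,n^22^{-n}\Big)\prod_{i\ge1}(1-p^{-i}).
\end{equation}
The bound of \cite{L1} for the error here is $2^{-n/2+o(n)}$.

\subsection{Introduction}

Let $R$ be a finite commutative local ring. Its maximal ideal is $\mm$, and its residue field $k$ has order $q$ and characteristic $p$. Fix $u\in\Z$ and put $m=n+u$. Let $\M$ be an $n\times m$ matrix whose entries are independent copies of an $R$-valued random variable $\xi$, with law $\mu$. Let $\U$ be a uniformly random $n\times m$ matrix. The span of a matrix is the submodule of $R^n$ generated by its columns, and the cokernel is the quotient by the span, taken up to isomorphism.

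\paragraph{The Haar model.} The limiting law of $\coker\U$ is known \cite{FW,SW}. Over $\F_q$, the dimension of the cokernel has the limiting law (see \cite{FG})
\begin{equation}\label{eq:piu}
\pi_u(d)=q^{-d(d+u)}\,\frac{\prod_{i>d}(1-q^{-i})}{\prod_{i=1}^{d+u}(1-q^{-i})},\qquad d\ge\max(0,-u).
\end{equation}

\paragraph{The known bound.} Call $\xi$ \emph{admissible} if its support lies in no set $a+\mm$, and in no set $a+zS$ with $z$ a unit and $S$ a proper subring.\footnote{The statement in \cite{L1} excludes only the sets $a+S$, but its proof rescales $\xi$ by a unit, and \cite{L2} uses the affine form. The unit matters: if $\xi$ is uniform on $\{0,z\}\subset\F_4$ with $z\notin\F_2$, then $\M$ has the rank distribution of a uniform matrix over $\F_2$.}

\begin{theorem*}[Lvov \cite{L1,L2}]
For admissible $\xi$, the total variation distance between $\M$ and $\U$, measured on the cokernel, the determinant or the span, is $O(\vartheta^n)$ for every
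\begin{equation}\label{eq:old}
\vartheta>\max\big(\|\xi\bmod\mm\|_{l^2},\,1/p\big).
\end{equation}
\end{theorem*}

\subsubsection{The main results}

Suppose that $\xi$ is not uniform, and is not constant modulo $\mm$. Call an ideal $I$ \emph{biased} if $\xi\bmod I$ is not uniform on $R/I$. For an additive character $\psi$ of $R$, write $\hat\mu(\psi)=\EE\,\psi(\xi)$, and put
\[
\Phi_j(I)=\frac1{|R/I|}\sum_{\psi\in\widehat{R/I}}|\hat\mu(\psi)|^j .
\]
Thus $\Phi_2(I)=\|\xi\bmod I\|_{l^2}^2$. Taking maxima over the biased ideals, define
\[
\rho_1=\max_I\PP(\xi\in I),\qquad \rho_2=\max_I\Phi_2(I),\qquad w=\max_I\Phi_1(I).
\]
If $\mm$ is biased, then $\rho_1=\PP(\xi\in\mm)$ and $\rho_2=\|\xi\bmod\mm\|_{l^2}^2$.

Let $W\subset R$ be the additive group generated by the differences of elements of the support of $\xi$. It contains a unit. If $A$ is an additive subgroup of a finite $R$-module, let $WA$ and $RA$ be the additive groups generated by the corresponding products. Define
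\[
\kappa=\max\Big\{\frac{|A|}{|WA|}\ :\ WA\ne RA\Big\},
\]
where $A$ ranges over the additive subgroups of all finite $R$-modules. These ratios are powers of $p$ in $(0,1]$. If $W=R$, as is always the case for $R=\Z/p^e$, there is no such $A$ and we put $\kappa=0$. Finally, let
\[
\theta=\max(\rho_1,\rho_2,\kappa),\qquad
\tau=\begin{cases}2&\text{if }\rho_2=\theta,\\ 1&\text{if }\rho_2<\rho_1=\theta,\\ 0&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $\xi$ be admissible and not uniform. Then $\theta<1$, and the following hold as $n\to\infty$.
\begin{itemize}
\item[(A)] There is a constant $c=c(R,u,\mu)>0$ such that
\[
d_{TV}(\coker\M,\coker\U)=(c+o(1))\,n^\tau\theta^n .
\]
More precisely, $\big(\Law(\coker\M)-\Law(\coker\U)\big)/(n^\tau\theta^n)$ converges in $l^1$ to a non-zero signed measure $\sigma$. This measure is determined by its moments, which are given in \eqref{eq:b12} and \eqref{eq:b0}.
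\item[(B)] If $u=0$, the distance between the joint laws of the cokernel and the determinant is also $(c+o(1))\,n^\tau\theta^n$, with the same $c$.
\item[(C)] We have
\[
d_{TV}(\spn\M,\spn\U)\asymp n\,w^n+\kappa^n .
\]
If $u=0$, the same holds for the joint law of the span and the determinant.
\end{itemize}
\end{theorem}

The hypothesis cannot be weakened.

\begin{theorem}\label{thm:necessary}
If $\xi$ is not admissible, then $d_{TV}(\coker\M,\coker\U)$ does not tend to $0$.
\end{theorem}

Over a field, the measure $\sigma$ often has a closed form.

\begin{corollary}\label{cor:field}
Let $R=\F_q$, and let $\xi$ be neither constant nor uniform. Suppose that $\kappa\le\max(\rho_1,\rho_2)$, which is automatic for prime $q$. Put $g=1$ if $\tau=1$. If $\tau=2$, let $g$ be the number of $z\in\F_q^*$ for which $z\xi$ has the same law as $\xi$. Then
\[
\sigma=\gamma\,(\pi_{u-1}-\pi_u),\qquad\text{where }\gamma=\frac{g}{\tau!}\big(1+(q\theta)^u\big).
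\]
In particular, if $u=0$, then for every $t\in\F_q^*$,
\[
\PP(\det\M=t)=\frac{1-(\gamma+o(1))\,n^\tau\theta^n}{q-1}\prod_{i\ge1}(1-q^{-i}).
\]
\end{corollary}

\begin{remark}
For uniform signs modulo an odd prime, $\theta=1/2$ and $\tau=g=2$, which gives \eqref{eq:signs}. The span converges more slowly: here $w=p^{-1}\sum_{j=0}^{p-1}|\cos(2\pi j/p)|$, which is close to $2/\pi$ for large $p$.

For admissible $\xi$ we always have $\max(\rho_1,\rho_2)\le w<\|\xi\bmod\mm\|_{l^2}$ and $\kappa\le1/p$. So the exponent in \eqref{eq:old} is sharp only when $\kappa=1/p\ge\|\xi\bmod\mm\|_{l^2}$. This case does occur. If $\xi$ is uniform on a two-dimensional $\F_p$-subspace of $\F_{p^3}$, then $\rho_1=\rho_2=w=p^{-2}$ and $\kappa=1/p$.
\end{remark}

We do not determine the leading constant in (C). Our estimates are for fixed $R$ and $\mu$, so they give nothing new about singularity over $\Z$.

\subsubsection{Method of proof}

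Lvov's argument replaces one column by a uniform one, and works modulo the span of the other columns. Estimating this step in absolute value costs an $l^2$ norm. We carry the replacement one order further. In the first-order terms all columns but one are uniform, so the cancellation in them can be computed. The remainder has two signed columns, and costs the square of the $l^2$ norm.

This gives the right upper bound, even with weights that grow exponentially in the rank of the cokernel. The weights let us use moments without any loss in the rate. We compute the leading error term of every moment, and recover $\sigma$ from these numbers.

\subsubsection{Related work}

Universality over finite fields was studied by Charlap, Rees and Robbins \cite{CRR} and by Kahn and Koml\'os \cite{KK}. Maples \cite{Ma} gave an exponential error term with an unspecified exponent; see also \cite{NP}, and see \cite{Go} for recent bounds for entries in long intervals. Wood \cite{Wo} and Nguyen and Wood \cite{NW} treated cokernels of integral matrices. Shen \cite{Sh} proved quantitative universality for matrices with symmetries, and Jung, Lee and Yu \cite{JLY} found the sparsity threshold over $\Z_p$. To our knowledge, \eqref{eq:old} was the best exponent available for a general fixed law, and no matching lower bound was known.

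In characteristic zero, the role of zero and proportional rows is the subject of the singularity theorems of Tikhomirov \cite{Ti} and of Jain, Sah and Sawhney \cite{JSS}. Corollary \ref{cor:field} is an analogue for a fixed finite field.

Several of our tools are borrowed. The replacement method is due to Lindeberg \cite{Li}; it was brought to random matrices in \cite{TV}, and to the present setting in \cite{L1}. Higher-order replacement expansions go back to Bergstr\"om \cite{Be}. The classification of maps in \S\ref{sec:moments} refines Wood's \cite{Wo} and Lvov's \cite[\S3]{L1}; the latter already isolates the additive subgroups that are not submodules. The inversion in \S\ref{sec:inversion} is that of Sawin and Wood \cite{SW}, applied to signed measures. We prove everything that we need from these papers.

\subsubsection{Outline of the paper}

In \S\ref{sec:two} we state the two-column estimate and derive the main results. The arguments there rely on two auxiliary results: the moment asymptotics of Theorem \ref{thm:moments}, proved in \S\ref{sec:moments}, and Proposition \ref{prop:inversion}, proved in \S\ref{sec:inversion}. Apart from definitions, these two sections use nothing from \S\ref{sec:two}.

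\section{The two-column estimate and its consequences}\label{sec:two}

\subsection{Preliminary definitions}

Unless we say otherwise, $\xi$ is not uniform and $W\not\subset\mm$. Admissibility is assumed only where it is mentioned. Put
\[
\En=n^\tau\theta^n\sim n\rho_1^n+n^2\rho_2^n+\kappa^n .
\]
The letter $C$ denotes a constant depending only on $R$, $u$ and $\mu$. Terms $O(\cdot)$ and $o(\cdot)$ may also depend on a fixed module $V$ or a fixed integer $r$. Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, let $X=(\xi_1,\dots,\xi_n)$, and let $\nu$ be the law of $X$.

\paragraph{Characters.} The character group $\widehat V$ of a finite module $V$ is written additively. It is a module under $(y\chi)(v)=\chi(yv)$. The submodules of $\omega=\widehat R$ are the modules $\omega_I=\widehat{R/I}$.

An element $\chi\in\omega^n$ is both a character $x\mapsto\prod\chi_i(x_i)$ of $R^n$ and a linear map $x\mapsto\sum x_i\chi_i$ from $R^n$ to $\omega$. The character is trivial on a submodule $L$ exactly when the linear map kills $L$; we then write $\chi\in L^\perp$. We have $\hat\nu(\chi)=\prod\hat\mu(\chi_i)$. Therefore
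\begin{equation}\label{eq:vanish}
\hat\nu(\chi)=0\quad\text{if $\chi\neq0$ and the image of $\chi$ is $\omega_I$ with $I$ not biased.}
\end{equation}

\begin{definition}
Let $V$ be a finite module and let $F=(v_1,\dots,v_n)\in V^n=\Hom(R^n,V)$. Put
\[
x_F=|V|\,\PP(FX=0),\qquad T=\lceil\log^2n\rceil .
\]
An element of $V$ is \emph{frequent} if it occurs at least $T$ times among the $v_i$. Let $H_F$ be the additive group generated by the sets $Wv$ with $v$ frequent. A surjective $F$ is \emph{regular} if $FX\bmod H_F$ is uniform on $V/H_F$, and \emph{exceptional} otherwise.
\end{definition}

The following theorem is proved in \S\ref{sec:moments}.

\begin{theorem}[Moment asymptotics]\label{thm:moments}
There are constants $\lambda<1$ and $\theta'<\theta$, and numbers $b(V)\ge0$ that are not all zero, such that the following hold for every finite module $V$.
\begin{itemize}
\item[(i)] If $\chi\in\widehat V$ is non-trivial on $H_F$, then $|\EE\,\chi(FX)|\le\lambda^T$. If $F$ is regular, then $x_F=1+O(\lambda^T)$, and hence $x_F^m=1+o(1)$ uniformly.
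\item[(ii)] There are at most $e^{o(n)}(\theta'|V|)^n$ exceptional maps.
\item[(iii)] $\sum_{F\text{ exceptional}}\PP(FX=0)^m\le(b(V)+o(1))\En$.
\item[(iv)] $\EE\,\#\Sur(\coker\M,V)-\EE\,\#\Sur(\coker\U,V)=(b(V)+o(1))\En$.
\item[(v)] Suppose that $\xi$ is admissible. Then $b(V)\le C|V|^C$. Moreover, there is a constant $K_0$, independent of $V$ and $u$, such that the maps with $[V:H_F]>K_0$ contribute $o(\En)$ to the sum in (iii).
\end{itemize}
\end{theorem}

\subsection{Formulation of the two-column estimate}

For a finite module $G$, let $d(G)=\dim_kG/\mm G$, and put
\[
h_r(G)=|\Hom(G,k^r)|=q^{r\,d(G)} .
\]
Let $\mathcal F_r$ be the set of real functions $f$ on $n\times m$ matrices that are invariant under right multiplication by $SL_m(R)$ and satisfy $|f(B)|\le h_r(\coker B)$. Let $\U^{(j)}$ be $\U$ with its $j$-th column replaced by an independent copy of $X$, and put
\[
\ell_j(f)=\EE f(\U^{(j)})-\EE f(\U).
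\]

\begin{theorem}[Two-column estimate]\label{thm:two}
Let $\xi$ be admissible. For every integer $r\ge0$,
\[
\limsup_{n\to\infty}\ \frac1\En\,\sup_{f\in\mathcal F_r}\Big|\EE f(\M)-\EE f(\U)-\sum_{j=1}^m\ell_j(f)\Big|\le C^{r+1}q^{r^2/4}.
\]
\end{theorem}

\subsection{Proof of the two-column estimate, using \S\ref{sec:moments}}

We begin with three elementary facts. First, suppose that $\nu=\upsilon+\varepsilon$. Sorting the terms of $(\upsilon+\varepsilon)^{\otimes m}$ by the first two positions at which $\varepsilon$ occurs gives
\begin{equation}\label{eq:expansion}
\begin{split}
\nu^{\otimes m}=\upsilon^{\otimes m}&+\sum_j\upsilon^{\otimes(j-1)}\otimes\varepsilon\otimes\upsilon^{\otimes(m-j)}\\
&+\sum_{j<l}\upsilon^{\otimes(j-1)}\otimes\varepsilon\otimes\upsilon^{\otimes(l-j-1)}\otimes\varepsilon\otimes\nu^{\otimes(m-l)} .
\end{split}
\end{equation}

Second, let $\varepsilon$ be a signed measure on $R^n$ and let $L$ be a submodule. By Cauchy--Schwarz and Plancherel, the image of $\varepsilon$ in $R^n/L$ has $l^1$ norm at most $(\sum_{\chi\in L^\perp}|\hat\varepsilon(\chi)|^2)^{1/2}$. Hence, for $i\in\{1,2\}$ and any function $f$ on $(R^n/L)^i$,
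\begin{equation}\label{eq:signed}
\Big|\int f\,d\varepsilon^{\otimes i}\Big|\le\|f\|_\infty\sum_{\chi\in L^\perp}|\hat\varepsilon(\chi)|^i .
\end{equation}

Third, let $\pr:\omega\oplus k^r\to\omega$ be the projection. A submodule $V\subset\omega\oplus k^r$ is determined by $V\cap k^r$, by $\pr V$, and by a map $\pr V\to k^r/(V\cap k^r)$. The space $k^r$ has at most $4(r+1)q^{r^2/4}$ subspaces. So
\begin{equation}\label{eq:count}
\omega\oplus k^r\text{ has at most $C^{r+1}q^{r^2/4}$ submodules, each of order at most $|R|q^r$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Take $\upsilon$ to be the uniform measure. Then $\hat\varepsilon(0)=0$, and $\hat\varepsilon=\hat\nu$ elsewhere. We must bound the integral of $f$ against the last sum in \eqref{eq:expansion}.

Consider the term $(j,l)$. Fix the columns other than $j$ and $l$, and let $L$ be their span. By invariance, $f$ depends on the two remaining columns only modulo $L$. It is bounded by $h_r(R^n/L)$. By \eqref{eq:signed}, the integral over these two columns is at most
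\[
h_r(R^n/L)\sum_{0\ne\chi\in L^\perp}|\hat\nu(\chi)|^2=\sum_{\substack{F:R^n\to\omega\oplus k^r\\ \pr F\ne0}}|\hat\nu(\pr F)|^2\,\mathbf 1_{FL=0}.
\]
Of the columns that generate $L$, exactly $l-2$ are uniform and $m-l$ have law $\nu$. So if $F$ has image $V$, then $\PP(FL=0)=|V|^{2-m}x_F^{m-l}$. Summing over $j<l$, we obtain the bound
\begin{equation}\label{eq:remainder}
\sum_{V\subset\omega\oplus k^r}|V|^{2-m}\sum_{\substack{F\in\Sur(R^n,V)\\ \pr F\ne0}}|\hat\nu(\pr F)|^2\,\phi(x_F),\qquad \phi(x)=\sum_{l=2}^m(l-1)x^{m-l}.
\end{equation}

Fix $V$, and write $\pr V=\omega_I$. By \eqref{eq:vanish}, we may assume that $I$ is biased. For regular $F$ and large $n$, Theorem \ref{thm:moments}(i) gives $\phi(x_F)\le m^2$. The mean of $|\hat\nu(\pr F)|^2$ over $V^n$ is $\Phi_2(I)^n$. So the regular maps contribute at most $|V|^{2-u}m^2\rho_2^n$.

For the exceptional maps, choose $\delta>0$ with $(1+\delta)\theta'<\theta$. Treating $x\le1+\delta$ and $x>1+\delta$ separately, we find
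\[
\phi(x)\le m^2(1+\delta)^m+\delta^{-2}x^m .
\]
Use $|\hat\nu|\le1$. By Theorem \ref{thm:moments}(ii), the first term contributes $o(\En)$. By (iii), the second contributes at most $\delta^{-2}|V|^2(b(V)+o(1))\En$.

By (v), the total for each $V$ is at most $(C|V|^C+o(1))\En$. Now apply \eqref{eq:count}.
\end{proof}

\subsection{Deduction of the main results}

In the first three parts of this subsection, $\xi$ is admissible. Then $\kappa<1$ by Lemma \ref{lem:kappa}. Also $\rho_1,\rho_2<1$, because $\xi$ is not constant modulo any proper ideal. Hence $\theta<1$.

\subsubsection{The cokernel}

\begin{proof}[Proof of Theorem \ref{thm:main}(A)]
Let $f\in\mathcal F_r$ be a function of the cokernel. Let $\bar f(x)$ be the expectation of $f(\U)$ given that the $j$-th column is $x$. Deleting that column can only enlarge the cokernel, so
\[
|\bar f(x)|\le\sum_{V\subset k^r}|V|^{n-(m-1)}\le C^{r+1}q^{r^2/4}.
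\]

The function $\bar f$ is invariant under $GL_n(R)$. Over a local ring, two surjections from $R^n$ onto the same module differ by an automorphism of $R^n$. So $\bar f(x)$ depends only on the ideal $J(x)$ generated by the entries of $x$.

The event $J(x)\subset I$ has probability $\PP(\xi\in I)^n$ under $\nu$, and $|R/I|^{-n}$ under the uniform measure. These numbers agree if $I$ is not biased. If $I$ is biased, they are at most $\rho_1^n$ and $\rho_2^n$ respectively. By M\"obius inversion over the ideals, the two laws of $J(x)$ are within $C(\rho_1^n+\rho_2^n)$ of each other. Hence
\[
\sum_j|\ell_j(f)|\le C^{r+1}q^{r^2/4}\,m(\rho_1^n+\rho_2^n).
\]

Put $\sigma_n=(\Law(\coker\M)-\Law(\coker\U))/\En$, and apply Theorem \ref{thm:two} with $f=h_r\cdot\operatorname{sgn}\sigma_n$. This gives
\[
\limsup_n\sum_G|\sigma_n(G)|\,q^{r\,d(G)}\le C^{r+1}q^{r^2/4}\qquad\text{for every }r .
\]
By Theorem \ref{thm:moments}(iv), the moments of $\sigma_n$ tend to $b(V)$. By Proposition \ref{prop:inversion}, $\sigma_n$ converges in $l^1$ to a signed measure $\sigma$ with these moments. Some $b(V)$ is positive, so $c=\frac12\|\sigma\|_{l^1}>0$.
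\end{proof}

\subsubsection{The determinant}

Let $\widetilde\M$ be obtained from $\M$ by multiplying the first column by an independent uniformly random unit.

\begin{prop}\label{prop:det}
Uniformly over $f\in\mathcal F_0$, we have $\EE f(\M)-\EE f(\widetilde\M)=o(\En)$.
\end{prop}

\begin{proof}
Subtract from $f$ its average over the unit scalings of the first column, and call the result $f_0$. Then $|f_0|\le2$, and $f_0$ is $SL_m(R)$-invariant. By this invariance, $f_0$ averages to zero over the unit scalings of any one column. We must show that $\EE f_0(\M)=o(\En)$.

Put $K_1=K_0^{|R|}$ and $K=K_1+2$, and fix $\delta>0$. Condition on the last $m-K$ columns, and let $L$ be their span. Let $\Lambda$ be the submodule of $L^\perp$ generated by those $\chi\in L^\perp$ with $|\hat\nu(\chi)|\ge\delta$. Below we use Theorem \ref{thm:moments} with $u-K$ in place of $u$.

\emph{The case $|\Lambda|\le K_1$.} Let $N\subset R^n$ be the submodule with $N^\perp=\Lambda$. Let $\upsilon$ be the average of $\nu$ over the cosets of $N$, and let $\varepsilon=\nu-\upsilon$. Then $\hat\varepsilon$ vanishes on $\Lambda$ and equals $\hat\nu$ elsewhere.

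Suppose that $K_1+1$ columns are independent with law $\upsilon$, and that the others are fixed. Condition on the classes of these columns modulo $N$. Since $[R^n:N]\le K_1$, two of the classes agree. Subtracting one of these two columns from the other produces a column that is uniform on $N$ and independent of the rest. Its law is invariant under unit scalings, so the mean of $f_0$ is zero.

Apply \eqref{eq:expansion} to the first $K$ columns. By the preceding paragraph, only the terms with two factors $\varepsilon$ survive. By \eqref{eq:signed}, the conditional mean of $f_0$ is at most $K^2\sum_{\chi\in L^\perp\setminus\Lambda}|\hat\nu(\chi)|^2$ in absolute value. The expectation of this bound is at most
\[
K^2\sum_{0<|\hat\nu(\chi)|<\delta}|\hat\nu(\chi)|^2\,\PP(\chi X=0)^{m-K}.
\]
Regard each $\chi$ as a surjection onto its image. As in the proof of Theorem \ref{thm:two}, the regular $\chi$ contribute $O(\rho_2^n)$, which is $o(\En)$. By Theorem \ref{thm:moments}(iii), the exceptional $\chi$ contribute at most $(C\delta^2+o(1))\En$.

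\emph{The case $|\Lambda|>K_1$.} We show that this case has probability $o(\En)$. Choose non-zero $\chi_1,\dots,\chi_j\in L^\perp$, with $j\le K_1$ and $|\hat\nu(\chi_i)|\ge\delta$, that generate a module of order greater than $K_1$. Let $V$ be the image of $F=(\chi_1,\dots,\chi_j):R^n\to\omega^j$. Then $FL=0$, and $|V|>K_1$ by duality.

Let $\psi_i\in\widehat V$ be the character that evaluates the $i$-th component at $1\in R$. It is non-trivial, and $\EE\,\psi_i(FX)=\hat\nu(\chi_i)$. For large $n$, Theorem \ref{thm:moments}(i) shows that every $\psi_i$ is trivial on $H_F$. In particular, $F$ is exceptional.

If $Rv\subset H_F$, then $\psi_i(yv)=1$ for all $i$ and all $y\in R$, and so $v=0$. Thus $v\mapsto(yv)_{y\in R}$ embeds $V$ in $(V/H_F)^{|R|}$. It follows that $[V:H_F]>K_0$. There are boundedly many possible $V$, so a union bound and Theorem \ref{thm:moments}(v) give probability $o(\En)$.

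Altogether $|\EE f_0(\M)|\le(C\delta^2+o(1))\En$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(B)]
The determinant generates the Fitting ideal of the cokernel. In a local ring, any two generators of a principal ideal differ by a unit. So, given the cokernel, both $\det\widetilde\M$ and $\det\U$ are uniform on the generators of that ideal. The distance between the joint laws for $\widetilde\M$ and $\U$ therefore equals $d_{TV}(\coker\M,\coker\U)$. By Proposition \ref{prop:det}, replacing $\widetilde\M$ by $\M$ changes this distance by $o(\En)$.
\end{proof}

\subsubsection{The span}

\begin{lemma}\label{lem:wiener}
Let $I$ be maximal among the biased ideals with $\Phi_1(I)=w$, and let $V=\omega_I$. Then
\[
|V|^{-n}\sum_{\chi\in\Sur(R^n,V)}|x_\chi-1|\ge(1-o(1))\,w^n .
\]
\end{lemma}

\begin{proof}
By Fourier inversion, $x_\chi-1=\sum_{0\ne y\in R/I}\hat\nu(y\chi)$.

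If $y\ne0$ is not a unit, then $yV=\omega_J\neq0$ for some $J\supsetneq I$. If $J$ is not biased, then $\hat\nu(y\chi)=0$ for surjective $\chi$, by \eqref{eq:vanish}. If $J$ is biased, the mean of $|\hat\nu(y\chi)|$ over $V^n$ is $\Phi_1(J)^n=o(w^n)$. So we may keep only the units $y$.

For a unit $y$, the non-surjective $\chi$ contribute at most
\[
\sum_{J\supsetneq I}\Big(|V|^{-1}\sum_{\psi\in\omega_J}|\hat\mu(\psi)|\Big)^n
\]
to the mean of $|\hat\nu(y\chi)|$. The bracket equals $1/|V|<w$ if $J$ is not biased, and is at most $\Phi_1(J)<w$ otherwise. So we may also extend the sum to all $\chi\in V^n$.

Choose numbers $\zeta(\psi)$ of modulus $1$ with $\zeta(\psi)\hat\mu(\psi)=|\hat\mu(\psi)|$. Testing against $\prod_i\zeta(\chi_i)$ gives
\[
|V|^{-n}\sum_{\chi\in V^n}\Big|\sum_{y\text{ unit}}\hat\nu(y\chi)\Big|\ge\Big|\sum_{y\text{ unit}}\beta_y^n\Big|,\qquad \beta_y=\frac1{|V|}\sum_{\psi\in V}\zeta(\psi)\hat\mu(y\psi).
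\]
Here $\beta_1=w$ and $|\beta_y|\le w$. The summand at $\psi=0$ is $1$, so $|\beta_y|=w$ forces $\beta_y=w$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(C)]
Put $\En'=nw^n+\En$. By Lemma \ref{lem:norms}, $\En'\asymp nw^n+\kappa^n$.

Let $f\in\mathcal F_r$. Repeating the derivation of \eqref{eq:remainder} with $i=1$ in \eqref{eq:signed}, we get
\[
|\ell_j(f)|\le\sum_{V\subset\omega\oplus k^r}|V|^{1-m}\sum_{\substack{F\in\Sur(R^n,V)\\ \pr F\ne0}}|\hat\nu(\pr F)|=O(w^n).
\]
Hence $\EE f(\M)-\EE f(\U)=O(\En')$, by Theorem \ref{thm:two}. Taking $r=0$ proves both upper bounds. For $D_n=\Law(\spn\M)-\Law(\spn\U)$, we also obtain
\begin{equation}\label{eq:spanweighted}
\sum_L|D_n(L)|\,h_r(R^n/L)=O(\En')\qquad\text{for each }r .
\end{equation}

For the lower bound it is enough to treat the span alone. With $V$ as in Lemma \ref{lem:wiener}, define
\[
f(L)=\sum_{\chi\in\Sur(R^n,V),\ \chi L=0}\operatorname{sgn}(x_\chi-1).
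\]
Then $|f(L)|\le|R^n/L|\le h_r(R^n/L)$ if $q^r\ge|R|$. Moreover, $\ell_j(f)=|V|^{-m}\sum_\chi|x_\chi-1|$. By Theorem \ref{thm:two} and Lemma \ref{lem:wiener},
\[
\sum_LD_n(L)f(L)\ge c_1nw^n-C_1\En
\]
for some positive constants $c_1,C_1$ and all large $n$.

If $c_1nw^n\le2C_1\En$, then $\En'=O(\En)$, and the lower bound follows from (A). Otherwise $\sum_LD_n(L)f(L)\ge c_2\En'$ for a constant $c_2>0$. By Cauchy--Schwarz and \eqref{eq:spanweighted},
\[
(c_2\En')^2\le\|D_n\|_{l^1}\sum_L|D_n(L)|\,h_{2r}(R^n/L)=\|D_n\|_{l^1}\cdot O(\En').
\]
In both cases, $\|D_n\|_{l^1}$ is at least a constant times $\En'$.
\end{proof}

\subsubsection{Necessity of the hypothesis, and finite fields}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
If $W\subset\mm$, then $\M\bmod\mm$ has rank at most $1$, so $d(\coker\M)\ge n-1$. Since $\EE\,h_1(\coker\U)\le1+q^{-u}$, the distance tends to $1$.

Otherwise $\kappa=1$ by Lemma \ref{lem:kappa}, and so $\En=1$. By Theorem \ref{thm:moments}(iv), all the moments of $\coker\M$ and $\coker\U$ are bounded in $n$. For some $V$, the difference of the $V$-moments tends to $b(V)>0$. Since
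\[
\#\Sur(G,V)^2\le\sum_{V'\subset V^2}\#\Sur(G,V'),
\]
Cauchy--Schwarz bounds this difference by $O(d_{TV}^{1/2})$. So the distance stays bounded away from $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:field}]
Here $\kappa<1$, so $\xi$ is admissible, and $\tau\in\{1,2\}$. We evaluate \eqref{eq:b12}. The only biased ideal is $0$.

If $\tau=1$, every non-zero vector is extremal. If $\tau=2$, the equality case of Cauchy--Schwarz shows that a pair of non-zero vectors $(t_1,t_2)$ is extremal exactly when $\xi t_1$ and $-\xi t_2$ have the same law. This means that $t_2=-zt_1$, where $z\xi$ has the same law as $\xi$.

Thus $e(k^r)=g(q^r-1)$. Also $e^*(k^r/H)$ equals $g(q-1)$ if $H$ is a hyperplane, and $0$ otherwise. Therefore
\[
b(k^r)=\gamma\,\big(q^{-(u-1)r}-q^{-ur}\big).
\]
The $k^r$-moment of $\coker\U$ tends to $q^{-ur}$. All these moments are bounded in $n$, so $\pi_u$ has $k^r$-moment $q^{-ur}$. By \eqref{eq:piu}, $\pi_u(d)\le q^{-d^2+O(d+1)}$. Lemma \ref{lem:unique} now gives $\sigma=\gamma(\pi_{u-1}-\pi_u)$.

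For the last statement, note that $\pi_{-1}(0)=0$, that $\PP(\det\U\ne0)=\pi_0(0)+O(q^{-n})$, and that $\theta\geq\rho_2>1/q$. Then apply Proposition \ref{prop:det}.
\end{proof}

\section{The error term in the moments}\label{sec:moments}

\textit{Short summary.} We prove Theorem \ref{thm:moments}. The $V$-moment of $\coker\M$ is a sum over the surjections $F:R^n\to V$. The exceptional maps account for dependencies among the rows, and for $\kappa$. The regular maps account for dependencies among the columns.

\subsection{The limiting moments}

Suppose first that $\tau\in\{1,2\}$. Call a $\tau$-tuple $(t_i)$ of elements of a module $Q$ \emph{extremal} if every $\ann t_i$ is biased and $\PP(\sum\xi_it_i=0)=\theta$. Let $e(Q)$ be the number of extremal tuples in $Q$, and let $e^*(Q)$ be the number of those that generate $Q$. Define
\begin{equation}\label{eq:b12}
b(V)=\frac1{\tau!}\Big(|V|^{-u}e(\widehat V)+\theta^u\sum_{H\subset V}|H|^{-u}e^*(V/H)\Big),
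\end{equation}
where $H$ ranges over the submodules of $V$.

If $\tau=0$, fix a point $a$ of the support of $\xi$, and define
\begin{equation}\label{eq:b0}
b(V)=\sum_A\frac{|WA|^{-u}}{[aA+WA:WA]},
\end{equation}
where $A$ ranges over the additive subgroups with $RA=V\ne WA$ and $|A|=\kappa|WA|$.

In each case some $b(V)$ is positive. For $\tau=1$ or $2$, take $V=R/I$ with $I$ attaining $\rho_\tau$, and the tuple $(1)$ or $(1,-1)$. For $\tau=0$, take $V=RA$ with $A$ attaining $\kappa$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem:kappa}
We have $\kappa<1$ if and only if $\xi$ is admissible. If $0<\kappa<1$, there is a constant $K_0$ such that $[RA:A]\le K_0$ whenever $|A|=\kappa|WA|$.
\end{lemma}

\begin{proof}
Fix a unit $z\in W$. Since $zA\subset WA$, we have $\kappa\le1$. Suppose that $W\subset z'S$, with $z'$ a unit and $S$ a proper subring. Then $WS\subset z'S$, so $A=S$ gives $\kappa=1$.

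Conversely, suppose that $|A|=|WA|$ and $WA\ne RA$. Then $WA=zA$, so $z^{-1}W$ lies in the subring $\{y:yA\subset A\}$. This subring is proper, because otherwise $WA=zA=RA$. So $\xi$ is not admissible.

Now let $0<\kappa<1$. The group $W_0=z^{-1}W$ contains $1$ and generates $R$ as a ring, so $W_0^{|R|}=R$. The groups $A_j=W_0^jA$ increase from $A_0=A$ to $A_{|R|}=RA$. We have $[A_1:A_0]=1/\kappa$, and $A_{j+1}/A_j$ is a quotient of $(A_j/A_{j-1})^{|W|}$. This bounds $[RA:A]$.
\end{proof}

Let $W_I$ be the image of $W$ in $R/I$. Put $\rho_3=\max_I\Phi_3(I)$, the maximum being over the biased ideals, and put
\[
\theta'=\max(\rho_3,\theta/2).
\]

\begin{lemma}\label{lem:norms}
For every biased $I$, we have $1/|R/I|\le1/|W_I|\le\rho_3$ and $1/|R/I|<\rho_2$. Moreover,
\[
\theta'<\theta,\qquad\rho_1\le w,\qquad\rho_2<\max(w,\kappa).
\]
\end{lemma}

\begin{proof}
A character of $R/I$ has $|\hat\mu(\psi)|=1$ exactly when it is trivial on $W_I$. Hence
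\[
1/|W_I|\le\Phi_3(I)\le\Phi_2(I)\le\Phi_1(I).
\]
Since $I$ is biased, $\Phi_2(I)>1/|R/I|$. By Fourier inversion, $\PP(\xi\in I)\le\Phi_1(I)$.

Suppose that $\Phi_3(I)=\Phi_2(I)$ or $\Phi_2(I)=\Phi_1(I)$. Then $|\hat\mu|$ takes only the values $0$ and $1$ on $\widehat{R/I}$, so all three numbers equal $1/|W_I|$. It follows that $W_I\ne R/I$. Taking $A=\Z\cdot1\subset R/I$ gives $\kappa\ge p/|W_I|$, so all three numbers are less than $\kappa$. Thus in every case $\Phi_3(I)<\max(\rho_2,\kappa)$ and $\Phi_2(I)<\max(w,\kappa)$.
\end{proof}

\begin{lemma}\label{lem:smallball}
Let $t_1,\dots,t_s$ be non-zero elements that generate a module $Q$, and let $Z=\sum\xi_it_i$.
\begin{itemize}
\item[(a)] If every $\ann t_i$ is biased, then $\PP(Z=0)\le\rho_{\min(s,3)}$.
\item[(b)] If some $\ann t_i$ is not biased and $Z$ is not uniform on $Q$, then $\PP(Z=0)\le\theta/2$.
\end{itemize}
In particular, $\PP(Z=0)\le\theta$ whenever $Z$ is not uniform on $Q$.
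\end{lemma}

\begin{proof}
For $s=1$, part (a) is the definition of $\rho_1$. Otherwise put $j=\min(s,3)$. If $\chi$ is uniform on $\widehat Q$, then $y\mapsto\chi(yt_i)$ is a uniform character of $R/\ann t_i$. By Fourier inversion and H\"older's inequality,
\[
\PP(Z=0)\le\frac1{|Q|}\sum_{\chi\in\widehat Q}\prod_{i\le j}|\EE\,\chi(\xi t_i)|\le\prod_{i\le j}\Phi_j(\ann t_i)^{1/j}\le\rho_j .
\]

We prove (b) and the last statement together, by induction on $|Q|$. If $\ann t_i$ is not biased, then $\xi_it_i$ is uniform on $Rt_i$. So the law of $Z$ is constant on the cosets of $Rt_i$, and the image $\bar Z$ of $Z$ in $Q/Rt_i$ is not uniform. After we discard the zero terms, $\bar Z$ is a sum of the same kind. Hence $\PP(Z=0)=\PP(\bar Z=0)/|Rt_i|\le\theta/2$.
\end{proof}

\subsection{The structure of a map}

Fix $V$. Let $\lambda<1$ be the largest value of $|\hat\mu(\psi)|$ over the characters $\psi$ of $R$ that are non-trivial on $W$.

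\begin{proof}[Proof of Theorem \ref{thm:moments}(i)]
Write $H=H_F$. Let $Y$ be the part of $FX=\sum\xi_iv_i$ in which $v_i$ is frequent. Then $Y$ is supported on one coset of $H$. If $\chi\in\widehat V$ is non-trivial on $H$, it is non-trivial on $Wv$ for some frequent $v$. Therefore
\[
|\EE\,\chi(FX)|\le|\EE\,\chi(Y)|\le\lambda^T .
\]
Every character of $H$ extends to $V$. So, by Fourier inversion, $Y$ gives mass $(1+O(\lambda^T))/|H|$ to each point of its coset. Conditioning on the independent variable $FX-Y$, we get
\begin{equation}\label{eq:local}
\PP(FX=0)=\big(1+O(\lambda^T)\big)\frac{\PP(FX\in H)}{|H|}.
\end{equation}
For regular $F$ this says that $x_F=1+O(\lambda^T)$. Finally, $m\lambda^T\to0$.
\end{proof}

For an additive subgroup $H\subset V$, put $A_H=\{v:Wv\subset H\}$. If $H=H_F$, then $A_H$ contains every frequent element. So $WA_H=H$, and the set
\[
\mathcal I_F=\{i:v_i\notin A_H\}
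\]
has at most $|V|T$ elements. Consequently
\begin{equation}\label{eq:number}
\#\{F:H_F=H\}\le e^{o(n)}|A_H|^n .
\end{equation}

We also need the following form of \eqref{eq:vanish}:
\begin{equation}\label{eq:vanish2}
\EE\,\chi(FX)=0\quad\text{if $F$ is surjective, $0\ne\chi\in\widehat V$, and $\ann\chi$ is not biased.}
\end{equation}
Indeed, $y\mapsto\chi(yv_i)$ is a character of $R/\ann\chi$, and it is non-trivial for some $i$.

\begin{proof}[Proof of Theorem \ref{thm:moments}(ii)]
Let $F$ be exceptional, and let $H=H_F$. Some $\chi\ne0$ is trivial on $H$ and has $\EE\,\chi(FX)\ne0$. By \eqref{eq:vanish2}, the ideal $I=\ann\chi$ is biased. Every character in $W\chi$ is trivial on $A_H$, and $|W\chi|=|W_I|$. So $|A_H|\le|V|/|W_I|\le\rho_3|V|$. Now sum \eqref{eq:number} over the possible $H$.
\end{proof}

\subsection{Sum over the exceptional maps}

\begin{prop}\label{prop:exceptional}
We have $\sum_{F\text{ exceptional}}\PP(FX=0)^m=(b'(V)+o(1))\En$, where $b'(V)=b(V)$ if $\tau=0$, and $b'(V)=b(V)-|V|^{-u}e(\widehat V)/\tau!$ otherwise.
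\end{prop}

\begin{proof}
Fix $H=H_F$; there are finitely many choices. By \eqref{eq:local}, we may replace each term of the sum by $|H|^{-m}\PP(FX\in H)^m$.

\emph{Type 1: $H$ is not a submodule.} Then $|A_H|\le\kappa|H|$. Suppose that $\mathcal I_F$ contains an index $i$. The variable $\xi_iv_i$ is not constant modulo $H$. So $\PP(FX\in H)\le1-\alpha$, where $\alpha$ is the smallest positive atom of $\mu$. By \eqref{eq:number}, these maps contribute at most $e^{o(n)}\kappa^n(1-\alpha)^m=o(\En)$.

If $\mathcal I_F$ is empty, then $F\in A_H^n$ and $FX\equiv a\sum v_i\pmod H$. Surjectivity requires $RA_H=V$, so assume this. For all but a proportion $o(1)$ of the maps $F\in A_H^n$, every element of $A_H$ is frequent. Such a map has $H_F=H$, and is surjective and exceptional. The proportion of $F\in A_H^n$ with $a\sum v_i\in H$ is $1/[aA_H+H:H]$. So the contribution is
\[
(1+o(1))\,\frac{|H|^{-u}}{[aA_H+H:H]}\Big(\frac{|A_H|}{|H|}\Big)^n .
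\]
This is $o(\En)$ unless $\tau=0$ and $|A_H|=\kappa|H|$. Conversely, each $A$ in \eqref{eq:b0} equals $A_{WA}$, by the maximality of $\kappa$. So for $\tau=0$ we obtain exactly \eqref{eq:b0}.

\emph{Type 2: $H$ is a submodule.} Then $A_H=H$, because $W$ contains a unit. Let $t_1,\dots,t_s$ be the images in $V/H$ of the $v_i$ with $i\in\mathcal I_F$, in order. They are non-zero and generate $V/H$. Modulo $H$, the variable $FX$ has the law of $Z=\sum\xi_it_i$, which is not uniform.

By \eqref{eq:number}, the maps with $\PP(Z=0)\le\theta'$ contribute $o(\En)$. By Lemma \ref{lem:smallball}, every other map has $s\le2$, biased annihilators, and $\PP(Z=0)\le\rho_s$. A given tuple $(t_i)$ arises from at most $\binom ns|H|^n$ maps, so it contributes at most
\begin{equation}\label{eq:tuple}
(1+o(1))\binom ns|H|^{-u}\,\PP(Z=0)^m .
\end{equation}
This is $o(\En)$ unless $s=\tau$ and the tuple is extremal.

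Now take an extremal tuple that generates $V/H$. The variable $Z$ is not uniform, because $\theta\geq\rho_2>1/|Rt_1|$. In all but a proportion $o(1)$ of the $\binom n\tau|H|^n$ corresponding maps, the frequent elements are exactly the elements of $H$. These maps have $H_F=H$, and are surjective and exceptional. So \eqref{eq:tuple} is attained, and equals $(\theta^u|H|^{-u}/\tau!+o(1))\En$. Summing over the tuples and over $H$ gives the second part of \eqref{eq:b12}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}(iii) and (v)]
Part (iii) follows because $b'(V)\le b(V)$.

For (v), increase $K_0$ so that $K_0\ge|R|^2$. In the last proof, a subgroup $H$ made a contribution of order $\En$ only in two cases. Either $V/H$ was a module with at most two generators, or $H=WA$ with $A$ as in \eqref{eq:b0}. In both cases $[V:H]\le K_0$, by Lemma \ref{lem:kappa}.

Likewise, the sums in \eqref{eq:b12} and \eqref{eq:b0} run over additive subgroups of index at most $K_0$. Each of these is the kernel of a homomorphism to a group of order at most $K_0$. As a group, $V$ has at most $\log_2|V|$ generators. So there are at most $CK_0^{\log_2|V|}$ such subgroups. Each term is at most $C|V|^C$, and $e(\widehat V)\le|V|^2$. Hence $b(V)\le C|V|^C$.
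\end{proof}

\subsection{Sum over the regular maps}

For $j\in\{1,2\}$, put $S_j=|V|^{-n}\sum_{F\in\Sur(R^n,V)}(x_F-1)^j$.

\begin{lemma}\label{lem:Sj}
We have
\[
S_j=\sum_{\chi_1,\dots,\chi_j}\PP(\xi_1\chi_1+\dots+\xi_j\chi_j=0)^n+O(\theta'^{\,n}),
\]
where the $\chi_l$ range over the elements of $\widehat V$ with biased annihilator.
\end{lemma}

\begin{proof}
By Fourier inversion, $x_F-1=\sum_{\chi\ne0}\EE\,\chi(FX)$. By \eqref{eq:vanish2}, only the characters with biased annihilator contribute. Fix such characters $\chi_1,\dots,\chi_j$, and let $Z=\sum\xi_l\chi_l\in\widehat V$. For a submodule $V'\subset V$, let $N\subset\widehat V$ be the module of characters that are trivial on $V'$. Then
\[
|V|^{-n}\sum_{F\in(V')^n}\ \prod_{l\le j}\EE\,\chi_l(FX)=\Big(\frac1{|V|}\sum_{v\in V'}\EE\,Z(v)\Big)^n=\Big(\frac{\PP(Z\in N)}{|N|}\Big)^n .
\]
The term $V'=V$ is the main term. By M\"obius inversion over $V'$, it suffices to show that $\PP(Z\in N)/|N|\le\theta'$ when $N\ne0$.

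Let $Q$ be the submodule of $\widehat V/N$ generated by the $\chi_l$. If $Z\bmod N$ is uniform on $Q$, the ratio equals $1/(|Q||N|)$. This is at most $1/|R\chi_1|\le\rho_3$, by Lemma \ref{lem:norms}. Otherwise the ratio is at most $\theta/|N|\le\theta/2$, by Lemma \ref{lem:smallball}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}(iv)]
The columns are independent, so the difference of the moments equals
\[
|V|^{-m}\sum_{F\in\Sur(R^n,V)}(x_F^m-1).
\]
For regular $F$, we have $m|x_F-1|\to0$ uniformly. Therefore
\[
x_F^m-1=m(x_F-1)+(1+o(1))\binom m2(x_F-1)^2 .
\]
Since $0\le x_F\le|V|$, part (ii) shows that summing the right side, or the constant $1$, over the exceptional maps and multiplying by $|V|^{-m}$ gives $o(\En)$. So the difference of the moments is
\[
|V|^{-u}\Big(mS_1+(1+o(1))\binom m2S_2\Big)+\sum_{F\text{ exceptional}}\PP(FX=0)^m+o(\En).
\]
By Lemma \ref{lem:smallball}(a), each probability in the formula for $S_j$ is at most $\rho_j$. So the bracket is $o(\En)$ if $\tau=0$, and is $(e(\widehat V)/\tau!+o(1))\En$ otherwise. Proposition \ref{prop:exceptional} completes the proof.
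\end{proof}

\section{Recovering a signed measure from its moments}\label{sec:inversion}

\textit{Short summary.} We show that a weighted $l^1$ bound turns convergence of moments into convergence of signed measures. All measures here live on the set of isomorphism classes of finite $R$-modules. The $V$-moment of $\sigma$ is $\sum_G\sigma(G)\,\#\Sur(G,V)$.

\begin{lemma}\label{lem:unique}
There is at most one signed measure $\sigma$ that has given moments and satisfies
\begin{equation}\label{eq:tail}
\sum_{d(G)=d}|\sigma(G)|\le q^{-d^2+O(d+1)} .
\end{equation}
\end{lemma}

\begin{proof}
For a finite module $N$, the $q$-binomial theorem gives
\[
\sum_{\mm N\subset N'\subset N}y^{\,e}q^{e(e-1)/2}=\prod_{i=0}^{d(N)-1}(1+q^iy),\qquad e=\dim_kN/N' .
\]
At $y=-1$ this is the indicator of $N=0$. At $y=1$ it is $O(q^{d(N)^2/2})$.

Fix a module $G_0$. Apply the identity at $y=-1$ to $N=\ker\varphi$, and sum over the surjections $\varphi:G\to G_0$. The pairs $(\varphi,N')$ with $G/N'\cong V$ correspond to the pairs of surjections $G\to V\to G_0$ in which the second kernel is killed by $\mm$, modulo the free action of $\operatorname{Aut}V$. Hence
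\begin{equation}\label{eq:inversion}
\#\operatorname{Isom}(G,G_0)=\sum_Va(V)\,\#\Sur(G,V),
\end{equation}
where the coefficients $a(V)$ depend only on $V$ and $G_0$.

There are at most $|G_0|^{d(G)}$ surjections $\varphi$. Each satisfies $d(\ker\varphi)\le d(G)+\dim_k\operatorname{Tor}_1^R(G_0,k)$. So the identity at $y=1$ gives
\[
\sum_V|a(V)|\,\#\Sur(G,V)\le q^{d(G)^2/2+O(d(G)+1)},
\]
with an implied constant depending on $G_0$. By \eqref{eq:tail}, the right side is summable against $|\sigma|$. We may therefore sum \eqref{eq:inversion} against $\sigma$ and exchange the two sums. This expresses $|\operatorname{Aut}G_0|\,\sigma(G_0)$ in terms of the moments.
\end{proof}

\begin{prop}\label{prop:inversion}
Let $\sigma_n$ be signed measures such that
\[
\limsup_n\sum_G|\sigma_n(G)|\,q^{r\,d(G)}\le C^{r+1}q^{r^2/4}\qquad\text{for every integer }r\ge0 .
\]
Suppose that, for every $V$, the $V$-moment of $\sigma_n$ tends to $b(V)$. Then $\sigma_n$ converges in $l^1$ to a signed measure that has moments $b(V)$ and satisfies \eqref{eq:tail}.
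\end{prop}

\begin{proof}
Every subsequence has a further subsequence that converges pointwise, say to $\sigma$. For each $d$, only finitely many classes have $d(G)\le d$. The bound for $r+1$ therefore makes the tails uniformly small for the weight $q^{r\,d(G)}$. So the convergence holds in each of these weighted norms.

Since $\#\Sur(G,V)\le|V|^{d(G)}$, the measure $\sigma$ has moments $b(V)$. It also inherits the weighted bounds, and the choice $r=2d$ gives
\[
\sum_{d(G)=d}|\sigma(G)|\le C^{2d+1}q^{-d^2}.
\]
By Lemma \ref{lem:unique}, $\sigma$ does not depend on the subsequence.
\end{proof}

\end{document}
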